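\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb A}}
\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Dbb}{{\mathbb D}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
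\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\one}{\mathbf 1}
\newcommand{\csm}{c_{\mathrm{SM}}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Spen}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Quasi-symmetric algebras in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi realized the characteristic cycle of a hypersurface $X$ in a
nonsingular variety $M$ by a quotient of the symmetric algebra of a
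coherent sheaf $\cT_XM$, and asked for an extension to more general
schemes. Over $\Cbb$, we show that the characteristic cycle of every
proper closed subscheme is an alternating sum of cycles of canonical
graded modules over this symmetric algebra. For a reduced local complete
intersection one module suffices, generated by the Jacobian minors. If the
singularities are also rational, there is a canonical quotient algebra
with the same cycle.

More generally, a reduced local complete intersection admits such a
quotient algebra if its non-rational locus has dimension at most one and
its non-Du Bois locus is finite. The first bound is sharp. For a Du Bois
intersection of two quadrics in $\Pbb^5$, with two-dimensional
non-rational locus, no quotient gives the characteristic cycle or even the
Chern-Schwartz-MacPherson class.
\end{abstract}

\maketitle

\section{Introduction}

The conormal cycle of a subvariety $X$ of a nonsingular variety $M$ comes
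from a blow-up algebra in every codimension. One takes the Rees algebra of
the sheaf $\cT_XM$ of vector fields on $M$ modulo those tangent to $X$.
For hypersurfaces, Aluffi \cite[Theorems~3.2 and~4.7]{A1} found a
`quasi-symmetric' algebra, between the symmetric and Rees algebras of
$\cT_XM$, which does the same for the {\em characteristic\/} cycle. Its
Segre class computes the Chern-Schwartz-MacPherson class of $X$. The
question behind this paper, raised in \cite[\S4.9]{A1}, is whether such
an algebra exists in higher codimension. We construct one for a large
class of singularities, show that none exists in general, and give a
substitute which is always available.

In the first part of the paper we allow graded {\em modules\/} over
$\Sym\cT_XM$. The characteristic cycle of an arbitrary closed subscheme
$X\subsetneq M$ is an alternating sum of cycles of such modules, obtained
from the differential forms on its infinitesimal neighborhoods
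(Theorem~\ref{general}). Signs cannot be avoided, since the cycle may have
coefficients of both signs. This obstruction disappears for local complete
intersections, which are the natural setting for Aluffi's question.

In the second part we treat reduced local complete intersections, starting
from their equations. In codimension $c$ we obtain a single canonical
module, a quotient of $\bigwedge^c\cT_XM\otimes\Sym\cT_XM$, with no
hypothesis on the singularities. For $c=1$ it is the positive part of a
quotient algebra of $\Sym\cT_XM$, as in Aluffi's theorem. If $X$ has
rational singularities, the construction gives a canonical quotient
algebra in every codimension (Theorem~\ref{lci}).

The third part goes beyond rational singularities. We prove that a
reduced local complete intersection admits an algebra of the required kind
whenever its non-rational locus has dimension at most one and its non-Du
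Bois locus is finite (Theorem~\ref{exist}).

One would like to drop these hypotheses. In the last part, after recording
the formulas for characteristic classes (Theorem~\ref{classes}), we show
that this is impossible. The threefold
$$a_0x+a_1y=a_1x+a_2y=0$$
in $\Pbb^5$ is a reduced Du Bois complete intersection, with
two-dimensional non-rational locus, and its symmetric algebra is already
too small (Theorem~\ref{counter}).
\vskip 6pt

Other formulas for the characteristic cycle are known. The hypersurface
case rests on \cite{G} and \cite{PP}, and iterated localization gives an
algorithm in higher codimension \cite{AL}. The closest results are
Aluffi's in \cite{A2} and \cite{A3}. They use the Cayley hypersurface in a
projective bundle over $M$, following Callejas-Bedregal, Morgado and Seade
(see \cite{CCMS}). In \cite{A3} the characteristic cycle of an arbitrary
subscheme is obtained as a Lagrangian push-forward from this bundle. This
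computes the cycle, but does not realize it by a subscheme of
$\Pbb(T^*M)$.

It is also classical that a good filtration on the $\cD$-module of a
perverse sheaf gives a coherent sheaf with the right cycle. Our task is to
find filtrations whose graded modules are killed by the vector fields
tangent to $X$ and have few generators, if possible one. For this we rely
on the work of Budur, Chen, Dirks, Musta\c t\u a, Olano and Saito on
$V$-filtrations (\cite{BMS}, \cite{CD}, \cite{CDMO}), and on Saito's mixed
Hodge modules.

For {\em isolated\/} complete intersection singularities, the inequality
behind Theorem~\ref{exist} is known. By the formula for Bruce-Roberts
numbers in \cite{LNOT}, it amounts to the theorem of Looijenga and
Steenbrink that the Milnor number is at least the Tjurina number
\cite{LS}. Theorem~\ref{exist} extends that inequality to non-isolated
singularities, and Theorem~\ref{counter} limits how far it can be
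extended. Our use of Hodge symmetry is modeled on theirs.

\section{Modules over the symmetric algebra}

\subsection{}
We work over $\Cbb$. Throughout, $M$ is a nonsingular irreducible variety
of dimension $m$, and $X\subsetneq M$ is a closed subscheme with ideal
$I$. We write $T_M$ for the tangent sheaf, $\cD$ for the sheaf of
differential operators, and $\cS=\Sym T_M=\gr\cD$. Thus
$\Proj\cS=\Pbb(T^*M)$. Tensor products of sheaves are over $\cO_M$.

Let $\Theta\subset T_M$ be the sheaf of vector fields $\theta$ with
$\theta(I)\subset I$. The sheaf $\cT_XM$ of \cite{A1} is
$\cT=T_M/\Theta$, and its symmetric algebra over $\cO_X$ is
$$\Sym\cT=\cS/(I,\Theta)\quad.$$

For a subvariety $Y\subset X$, let $\Lambda_Y\subset\Pbb(T^*M)$ be its
projective conormal variety, of dimension $m-1$. A finitely generated
graded $\cS$-module $\cQ$ defines a coherent sheaf on $\Pbb(T^*M)$. We
denote by $\ell_Y(\cQ)$ its length, possibly infinite, at the generic
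point of $\Lambda_Y$. If its support has dimension at most $m-1$, we
denote by $[\cQ]$ its $(m-1)$-dimensional cycle. For a coherent
$\cD$-module $\cG$ we put $\ell_Y(\cG)=\ell_Y(\gr\cG)$. This is
independent of the good filtration, and additive in exact sequences. Our
reference for $\cD$-modules is \cite{HTT}.

\subsection{}\label{index}
The characteristic cycle of a constructible function is defined by
linearity from $\Ch(\Eu_Y)=(-1)^{\dim Y}[\Lambda_Y]$, and
$\Ch(X)=\Ch(\one_X)$. Let $\cM^k$ be the regular holonomic $\cD$-module
corresponding to the perverse cohomology sheaf ${}^p\cH^k(\Cbb_X)$.
Kashiwara's index theorem says that
\begin{equation}\label{kash}
\Ch(X)=\sum_k(-1)^k[\gr\cM^k]
\end{equation}
for any choice of good filtrations.

If $X$ is a local complete intersection of pure dimension $n$, then
$\Cbb_X[n]$ is perverse, and the only nonzero module is $\cM:=\cM^n$. It
has {\em no nonzero quotient with support of dimension less than $n$.\/}
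Indeed, $\Hom(\Cbb_X[n],P)=H^{-n}(X,P)=0$ for every perverse sheaf $P$
with such a support.

The following definition isolates the property of Aluffi's algebra that we
want to extend.

\begin{defin}
Let $X$ be reduced, of pure dimension $n$. A {\em characteristic
algebra\/} for $X$ is a graded quotient algebra $\cA$ of $\Sym\cT$ such
that $\Proj\cA$ has pure dimension $m-1$ and $\Ch(X)=(-1)^n[\Proj\cA]$.
\end{defin}

\begin{lemma}\label{criterion}
A reduced local complete intersection $X$ of pure dimension has a
characteristic algebra if and only if $\ell_Y(\cM)\le\ell_Y(\Sym\cT)$ for
every subvariety $Y\subset X$.
\end{lemma}

\begin{proof}
The condition is necessary by \eqref{kash}. If it holds, the local ring of
$\Proj\Sym\cT$ at the generic point of $\Lambda_Y$ has a quotient of
length exactly $\ell_Y(\cM)$. Choose one for each of the finitely many $Y$
with $\ell_Y(\cM)\ne0$, and take the union of the scheme-theoretic
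closures of their spectra.
\end{proof}

\subsection{}
Now let $X$ be arbitrary. For a closed subscheme $X'\subset M$ consider
the complex of right $\cD$-modules
$$C(X')=\Omega^\bullet_{X'}\otimes\cD\quad,\qquad
\alpha\otimes P\mapsto d\alpha\otimes P+\sum_j dx_j\wedge\alpha\otimes
\partial_jP\quad,$$
where the $x_j$ are local coordinates on $M$. Filter it by the
subcomplexes with terms $\Omega^k_{X'}\otimes F_{q+k}\cD$, where $F$ is
the order filtration. Let $X_N$ be the subscheme defined by $I^N$.

\begin{defin}
The module $\cQ^k_X$ is the associated graded module of
$$\bigcap_N\im\big(\cH^kC(X_N)\to\cH^kC(X)\big)\quad,$$
for the filtration induced from $C(X)$.
\end{defin}

\begin{theorem}\label{general}
For every closed subscheme $X\subsetneq M$, these images stabilize for
$N\gg0$, the $\cQ^k_X$ are finitely generated graded modules over
$\Sym\cT$, and
$$\Ch(X)=\sum_k(-1)^k[\cQ^k_X]\quad.$$
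\end{theorem}

The proof transfers to $\cD$-modules two familiar facts. The completed de
Rham complex computes the cohomology of $X$ \cite{H}, and this cohomology
is a summand of that of $\Omega^\bullet_X$ \cite{BH}.

\begin{proof}
Morphisms are taken in the derived category. The complex $C(M)$ resolves
$\omega_M[-m]$, and corresponds to $\Cbb_M$. Let $j$ be the inclusion of
$M\smallsetminus X$, and let $u:C(M)\to P$ be the map to the cone of
$j_!j^*C(M)\to C(M)$. Then $P$ corresponds to $\Cbb_X$, so $\cH^kP=\cM^k$.

Let $\cL$ be a bounded complex of coherent $\cD$-modules supported on $X$.
We claim that the natural maps
\begin{equation}\label{homs}
\Hom(P,\cL)\longrightarrow\Hom(C(M),\cL)\longleftarrow
\varinjlim_N\Hom(C(X_N),\cL)
\end{equation}
are bijective. For the first, duality and adjunction give
$\Hom(j_!\cG,\cL[i])=\Hom(\Dbb\cL,j_*\Dbb\cG[i])=0$ for $\cG=j^*C(M)$ and
all $i$. For the second, filter the complexes by their terms. We are
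reduced to comparing $\varinjlim\Ext^i_{\cO_M}(\Omega^k_{X_N},\cL)$ with
$\Ext^i_{\cO_M}(\Omega^k_M,\cL)$, for a single module $\cL$. The kernel of
$\Omega^k_M\to\Omega^k_{X_N}$ lies between $I^N\Omega^k_M$ and
$I^{N-1}\Omega^k_M$. So the two groups are
$H^i_X(M,\bigwedge^kT_M\otimes\cL)$ and $H^i(M,\bigwedge^kT_M\otimes\cL)$,
which agree because $\cL$ is supported on $X$.

By \eqref{homs}, the restriction $C(M)\to C(X_N)$ factors uniquely as
$a_Nu$. If $r_N:C(X_N)\to C(X)$ is the restriction, then $a_1=r_Na_N$.

Next take a finite hyperresolution $\epsilon:\widetilde X_\bullet\to
X_{\mathrm{red}}$ \cite{GNPP}. Pull-back of forms maps $C(X)$ to the total
complex
$$P'=R\epsilon_*\big(\Omega^\bullet_{\widetilde X_\bullet}
\otimes_{\epsilon^{-1}\cO_M}\epsilon^{-1}\cD\big)\quad.$$
Its columns are shifts of proper direct images of the $\cD$-modules
$\omega_{\widetilde X_i}$, so $P'$ is regular holonomic. The map
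$C(M)\to P'$ corresponds to the restriction
$\Cbb_M\to R\epsilon_*\Cbb\cong\Cbb_X$. Hence $P\to C(X)\to P'$ is an
isomorphism, and $a_1$ has a left inverse $b$.

The endomorphism $1-a_1b$ of $C(X)$ vanishes after composition with
$a_1u$. By \eqref{homs}, $r_N=a_1br_N$ for $N\gg0$. Together with
$a_1=r_Na_N$, this shows that $\cH^k(r_N)$ has the same image as the
injection $\cH^k(a_1)$. Thus $\cQ^k_X=\gr\cM^k$ for a good filtration, and
the formula follows from \eqref{kash}.

Finally, $\cQ^k_X$ is a subquotient of the cohomology of
$\gr C(X)=\Omega^\bullet_X\otimes\cS$, whose differential is the product
with $\sum dx_j\otimes\partial_j$. This complex is killed by $I$. For
$\theta\in\Theta$, contraction with $\theta$ is defined on
$\Omega^\bullet_X$, and it is a homotopy between zero and multiplication
by $\theta\in\cS$. Hence $(I,\Theta)$ kills $\cQ^k_X$.
\end{proof}

\begin{example}
If $X$ consists of two planes $Y_1,Y_2\subset\Abb^4$ meeting at a point
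$o$, then $\Ch(X)=[\Lambda_{Y_1}]+[\Lambda_{Y_2}]-[\Lambda_o]$. No single
module has this cycle, with either sign.
\end{example}

\section{The characteristic cycle of a complete intersection}

\subsection{}
In this section and the next, $X$ is a reduced local complete intersection
of pure dimension $n$ and codimension $c$. Here we use left
$\cD$-modules. Work on an affine open set with coordinates
$x_1,\dots,x_m$, where $I=(f_1,\dots,f_c)$.

Let $t_1,\dots,t_c$ be coordinates on $\Abb^c$. Let $B$ be the $c$-th
local cohomology of $\cO_{M\times\Abb^c}$ along the graph $t=f(x)$, and
let $\delta\in B$ be the class of $1/\prod(t_i-f_i)$. Then
$B=\bigoplus_\alpha\cO_M\,\partial_t^\alpha\delta$, with
$$t_i\delta=f_i\delta\quad,\qquad
\partial_j\delta=-\sum_i(\partial_jf_i)\,\partial_{t_i}\delta\quad.$$

Call a differential operator on $M\times\Abb^c$ {\em tangential\/} if it
preserves all powers of the ideal $(t)$. These are the operators
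$\sum_{|\alpha|\ge|\beta|}P_{\alpha\beta}\,t^\alpha\partial_t^\beta$ with
$P_{\alpha\beta}\in\cD$. Such an operator acts on
$\cO_{M\times\Abb^c}/(t)=\cO_M$, through its {\em restriction\/} $P_{00}$.

\begin{defin}
Let $g=(g_1,\dots,g_r)$ be functions on $M$. Let $\cR(g)\subset\cD^r$
consist of the restrictions of all $r$-tuples $(\widetilde P_k)$ of
tangential operators with
$$\sum_k\widetilde P_k\,(g_k\delta)=0\quad.$$
Put $\cQ(g)=\cS^r/\gr\cR(g)$, using the order filtration on $\cD^r$. We
write $\cQ_X$ for this module when $g$ is the list of $c\times c$ minors
$\Delta_J$ of $(\partial_jf_i)$. We write $\cA_X$ for the algebra
$\cQ(1)$.
\end{defin}

We view $\cQ_X$ as a quotient of $\bigwedge^cT_M\otimes\cS$, and $\cA_X$
as a quotient of~$\cS$.

\begin{theorem}\label{lci}
Let $X$ be a reduced local complete intersection of dimension $n$ and
codimension $c$.
\begin{enumerate}
\item The module $\cQ_X$ is independent of coordinates and equations. It
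is a quotient of the cokernel of the Koszul map
$$\textstyle\bigwedge^{c+1}\cT\otimes\Sym\cT(-1)\longrightarrow
\bigwedge^c\cT\otimes\Sym\cT\quad,$$
and $\Ch(X)=(-1)^n[\cQ_X]$.
\item If $X$ has rational singularities, then $\cA_X$ is independent of
coordinates and equations. It is a quotient of $\Sym\cT$, and it is a
characteristic algebra: $\Ch(X)=(-1)^n[\Proj\cA_X]$.
\end{enumerate}
\end{theorem}

For $c=1$ the cokernel in (1) is $\Sym^{\ge1}\cT$, so
$\cO_X\oplus\cQ_X(-1)$ is a characteristic algebra for every reduced
hypersurface. It has the same cycle as Aluffi's algebra. We do not claim
that the two algebras coincide.

\subsection{}\label{Vfacts}
The proof uses the Kashiwara-Malgrange filtration $V^\alpha$ of $B$ along
$t=0$. It is decreasing and indexed by $\Qbb$, and its terms are stable
under tangential operators. The $t_i$ raise the index by one, and the
$\partial_{t_i}$ lower it by one. We write $[u]$ for the class of
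$u\in V^c$ in $\gr^c_V=V^c/V^{>c}$. We need the following facts.

\begin{itemize}
\item[(V1)] If $u\in V^{>c}$, then $b(\sum\partial_{t_i}t_i)u=Ru$, where
$b$ is a polynomial with $b(c)\ne0$ and $R$ is a tangential operator with
restriction~$0$ (\cite[\S2.1]{BMS}).

\item[(V2)] Let $g\in\cO_M$ and $\alpha\ge0$. Then $g\delta\in V^\alpha$
if and only if
$$\ord_E(g\,dx_1\wedge\dots\wedge dx_m)+1\ge\alpha\ord_E(I)$$
for all prime divisors $E$ over $X$ on a log resolution of $I$. Strict
inequalities characterize $V^{>\alpha}$ (\cite[Theorem~1]{BMS}).

\item[(V3)] The module $\cM$ is the common kernel of the maps
$\partial_{t_i}:\gr^c_V\to\gr^{c-1}_V$. Up to a shift, its Hodge
filtration is induced by the filtration of $B$ by order in $\partial_t$
(\cite{CD}; see \cite[\S2.2]{CDM} for this form of the statement).

\item[(V4)] If $X$ has rational singularities, then $\delta\in V^c$ and
$[\delta]\in\cM$. This is the statement that the minimal exponent exceeds
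$c$ (\cite[Corollary~1.7]{CDMO}).
\end{itemize}

By (V3), {\em a tangential operator acts on $\cM$ through its
restriction.\/}

\begin{lemma}\label{relations}
Suppose that $g_k\delta\in V^c$ and $[g_k\delta]\in\cM$ for all $k$. Then
$\cR(g)$ is the module of all $\cD$-linear relations among the
$[g_k\delta]$.
\end{lemma}

\begin{proof}
The elements of $\cR(g)$ are relations by the preceding remark.
Conversely, suppose that $u=\sum P_kg_k\delta\in V^{>c}$, with
$P_k\in\cD$. Take $b$ and $R$ as in (V1), and put
$$\widetilde P_k=b(c)^{-1}\Big(b\big(\textstyle\sum\partial_{t_i}t_i\big)
-R\Big)P_k\quad.$$
Then $\sum\widetilde P_kg_k\delta=0$. The restriction of
$\sum\partial_{t_i}t_i$ is $c$, so the restriction of $\widetilde P_k$ is
$P_k$.
\end{proof}

Let $J_k$ be the ideal of $k\times k$ minors of $(\partial_jf_i)$, with
$J_0=\cO_M$.

\begin{lemma}\label{minors}
We have $J_c\delta\subset V^c$, and $[J_c\delta]\subset\cM$. Moreover,
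$I^kJ_{c-k}\delta\subset V^{>c}$ for $1\le k\le c$.
\end{lemma}

\begin{proof}
Let $g$ be a $k\times k$ minor, $0\le k\le c$. Then
$$\pm g\,dx_1\wedge\dots\wedge dx_m=df_{i_1}\wedge\dots\wedge
df_{i_k}\wedge\beta\quad,$$
where $\beta$ is a product of $m-k$ of the $dx_j$. Let $E$ be as in (V2),
with local equation $y$, and let $a=\ord_E(I)$. Writing $f_i=y^ah_i$ gives
$df_i=y^a(dh_i+ah_i\,dy/y)$. So the displayed form has order at least
$ak-1$ along $E$.

If $k<c$, then $\beta$ has degree greater than $n$. Since $E$ maps into
$X$, the restriction of $\beta$ to $E$ vanishes. Thus $dy\wedge\beta$ is
divisible by $y$, and the order is at least $ak$. By (V2),
$J_c\delta\subset V^c$, and $J_k\delta\subset V^{>k}$ for $k<c$. The last
assertion of the lemma follows because $f_ih\delta=t_ih\delta$.

Let $C_{ij}$, $j\in J$, be the cofactors of the submatrix with determinant
$\Delta_J$. We have $\sum_j\partial_jC_{ij}=0$, because a product of
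$c-1$ of the $df_k$ is closed. Cramer's rule then gives
$$\partial_{t_i}(\Delta_J\delta)=-\sum_{j\in J}\partial_j(C_{ij}\delta)
\in V^{>c-1}\quad.$$
By (V3), $[\Delta_J\delta]\in\cM$.
\end{proof}

\begin{lemma}\label{stable}
The Hodge filtration of $\cM$ and the subsheaf $[J_c\delta]$ are stable
under $\Theta$. So is $\cO_M[\delta]$, if $X$ has rational singularities.
\end{lemma}

\begin{proof}
Let $\theta\in\Theta$, and write $\theta f_i=\sum a_{ij}f_j$. The field
$\widetilde\theta=\theta+\sum a_{ij}t_j\partial_{t_i}$ is tangential, with
restriction $\theta$. It is also tangent to the graph, so it preserves the
filtration of $B$ by order in $\partial_t$. By (V3), $\theta$ preserves
the Hodge filtration.

A direct computation gives
$\widetilde\theta(g\delta)=(\theta g-\tr(a)g)\delta$, which settles the
case of $\cO_M[\delta]$. For any vector field $v$, and with $f$ viewed as
a column,
$$\theta(vf)=[\theta,v]f+a\,(vf)+(va)f\quad.$$
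Hence $\theta(J_c)\subset J_c+IJ_{c-1}$, and Lemma~\ref{minors} shows that
$[J_c\delta]$ is stable.
\end{proof}

\subsection{}
We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{lci}]
The classes $[\Delta_J\delta]$ lie in $\cM$, and so does $[\delta]$ in the
rational case. Near a nonsingular point of $X$ the module $\cM$ is simple,
some $\Delta_J$ is a unit, and $[\delta]\ne0$ by (V2). So either set of
classes generates $\cM$ there, and hence everywhere by \S\ref{index}. By
Lemma~\ref{relations}, $\cQ_X$ and, in the rational case, $\cA_X$ are the
graded modules of the good filtrations generated by these classes. The
formulas for $\Ch(X)$ follow from \eqref{kash}. The supports have pure
dimension $m-1$ because $\cM$ is holonomic.

The generating subsheaves are killed by $I$, since
$f_ih\delta=t_ih\delta$, and are stable under $\Theta$ by
Lemma~\ref{stable}. Therefore the graded modules are modules over
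$\Sym\cT$. The map
$$\sigma:\textstyle\bigwedge^cT_M\to\cM\quad,\qquad
v_1\wedge\dots\wedge v_c\mapsto[\det(v_jf_i)\,\delta]$$
factors through $\bigwedge^c\cT$: if $v_1\in\Theta$, the determinant lies
in $IJ_{c-1}$. For $J=\{j_0<\dots<j_c\}$ we have
$$\sum_k(-1)^k\,\partial_{j_k}\big(\Delta_{J\smallsetminus j_k}\delta\big)
=0\quad.$$
Indeed, the coefficient of $\delta$ vanishes because
$df_1\wedge\dots\wedge df_c$ is closed, and the coefficient of
$\partial_{t_i}\delta$ is a determinant with a repeated row. The symbols
of these relations generate the image of the Koszul map.

It remains to compare two systems of equations. Locally they satisfy
$f'=Af$, with $A$ invertible. Pull-back by $(x,t)\mapsto(x,A(x)t)$
identifies the corresponding modules $B'$ and $B$, together with their
$V$-filtrations and the kernels in (V3). It is $\cD$-linear on these
kernels, because it does not change the restriction of a tangential
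operator. It takes $\delta'$ to $(\det A)^{-1}\delta$. Multiplying a
generator by a unit does not change the ideal of symbols of its
annihilator, so $\cA_X$ is well defined. Further,
$$(\det A)^{-1}\det(v_jf'_i)-\det(v_jf_i)\in\sum_{k\ge1}I^kJ_{c-k}\quad.$$
By Lemma~\ref{minors} the two maps $\sigma$ correspond, so $\cQ_X$ is well
defined.
\end{proof}

\section{Beyond rational singularities}

\subsection{}
Let $Z\subset X$ be the locus where the singularities are not rational,
and $\Sigma\subset Z$ the locus where they are not Du Bois.

\begin{theorem}\label{exist}
Let $X$ be a reduced local complete intersection of pure dimension. If
$\dim Z\le1$ and $\Sigma$ is finite, then $X$ has a characteristic
algebra.
\end{theorem}

Among local complete intersections, this covers those with finitely many
non-rational points, whatever the dimension of the singular locus. It also
covers surfaces with normal crossings outside a finite set, and normal Du
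Bois threefolds.

The plan is to compare $\cM$ with a $\cD$-module $\cN$ generated by the
line bundle $\omega_X$. In passing from $\cM$ to $\cN$ we may lose a
submodule $\cK$, but we gain a subquotient $\cE$. Hodge symmetry will show
that the gain covers the loss. We may assume $n\ge1$.

\subsection{}\label{Hfacts}
In this section we use right $\cD$-modules, and the following facts on
mixed Hodge modules (\cite{S1}, \cite{S2}).

\begin{itemize}
\item[(H1)] Morphisms are strict for the Hodge and weight filtrations $F$
and $W$. Sections supported on a closed subset form a mixed Hodge
submodule. Pure modules of weight $w$ form a semisimple category, satisfy
$\Dbb\cG\cong\cG(w)$, and decompose by strict support. A summand whose
support has dimension $d$ is generically a variation of Hodge structure of
weight $w-d$. If $a$ is the largest first index among its Hodge types
$(a,b)$, then its first nonzero Hodge piece is $F_{-a-d}$.

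\item[(H2)] The complex $\gr^F_q\DR\cG$, with terms
$\gr^F_{q-k}\cG\otimes\bigwedge^kT_M$ in degree $-k$, satisfies
$$\gr^F_q\DR\cG\cong R\cH om\big(\gr^F_{-q}\DR\Dbb\cG,\,\omega_M[m]\big)$$
(\cite[\S2.4]{S1}; see also \cite[\S2.1]{CDM}).

\item[(H3)] Suppose that $F_{q-1}\cG=0$ and that $\cG$ has no nonzero
quotient supported on a hypersurface $g=0$. Then the $\cD$-module
$F_q\cG\cdot\cD$ has no such quotient either. Indeed, after embedding by
the graph of $g$, the piece $F_q\cG$ lies in $V_{<0}$
(\cite[3.2.2--3.2.3]{S1}, with the indexing used there). The
$V$-filtration passes to submodules and quotients, and $V_{<0}$ vanishes
on modules supported on $g=0$.

\item[(H4)] Let $L$ be an admissible variation of mixed Hodge structure on
a nonsingular locally closed curve in $M$, with inclusion $j$. The kernel
and cokernel of $j_!L\to j_*L$ are supported at the boundary points. They
are the sums over the branches of $\ker N$ and $(\coker N)(-1)$,
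respectively. Here $N$ is the logarithm of monodromy on the unipotent part
of the limit mixed Hodge structure, and $\ker N$, $\coker N$ carry the
subspace and quotient structures.
\end{itemize}

The {\em types\/} of a mixed Hodge module will be the Hodge types of the
variations occurring in its weight-graded pieces. They are symmetric under
$(a,b)\mapsto(b,a)$.

\subsection{}
A right $\cD$-module $\cG$ is resolved by the Spencer complex
$\Spen(\cG)$, with terms $\cG\otimes\bigwedge^kT_M\otimes\cD$ in degree
$-k$. The augmentation and the last differential are
$$\mu(u\otimes P)=uP\quad,\qquad
d(u\otimes v\otimes P)=uv\otimes P-u\otimes vP\quad.$$
For a mixed Hodge module, let $\Spen_q(\cG)$ be the subcomplex with terms
$F_{q-k}\cG\otimes\bigwedge^kT_M\otimes\cD$. The next lemma adapts the
duality arguments used to extend differential forms in \cite{SS} and
\cite{KS}.

\begin{lemma}\label{spencer}
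Let $\cG$ be a mixed Hodge module, and $q$ an integer.
\begin{enumerate}
\item If the support of $\cG$ has dimension at most $1$, then
$\cH^{-1}\Spen_q(\cG)=0$.
\item If $\cG$ has no nonzero sections supported at the point $x$, then
the local hypercohomology $H^0_x(\Spen_q(\cG))$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H2), $\gr^F_p\DR\cG$ is the Grothendieck dual of a coherent complex in
degrees $\le0$, supported on the support of $\cG$. In case (1) it
therefore has no cohomology in degrees $<-1$. In every case, local duality
shows that it has no local cohomology at $x$ in degrees $<0$.

The quotient $R=\Spen(\cG)/\Spen_q(\cG)$ has an exhaustive increasing
filtration with graded pieces $\gr^F_p\DR\cG\otimes\cD$, $p>q$. Since
$\cD$ is locally free, $R$ has the same vanishing properties. Now use the
exact sequences
$$\cH^{-2}R\to\cH^{-1}\Spen_q(\cG)\to0\quad,\qquad
H^{-1}_x(R)\to H^0_x(\Spen_q(\cG))\to H^0_x(\cG)\quad,$$
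which come from $\Spen(\cG)\simeq\cG$.
\end{proof}

\subsection{}
The module $\cM$ underlies $\Qbb^H_X[n]$. It has weights $\le n$, and its
quotient of weight $n$ is the intersection complex module $\cI$. Write
$\cG^\vee=(\Dbb\cG)(-n)$, and identify $\cI^\vee$ with $\cI$ by a
polarization. With $\cW=W_{n-1}\cM$ we have exact sequences
$$0\to\cW\to\cM\to\cI\to0\quad,\qquad
0\to\cI\to\cM^\vee\to\cW^\vee\to0\quad.$$
The module $\cM^\vee$ is the local cohomology sheaf $\cH^c_X(\omega_M)$.
Its sections killed by $I$ form the line bundle $\omega_X$, which is
therefore stable under $\Theta$. We have $F_{-n-1}\cM^\vee=0$, and
$$\omega':=F_{-n}\cI\ \subset\ F_{-n}\cM^\vee\ \subset\ \omega_X\quad.$$
The support of $\omega_X/\omega'$ is $Z$ (\cite[Theorems~1.1
and~1.4]{CDM}), and that of $\omega_X/F_{-n}\cM^\vee$ is $\Sigma$
(\cite{MP}). In particular, $F_{-n}\cW^\vee$ is supported on~$Z$.

\begin{lemma}\label{types}
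All types $(a,b)$ of $\cW$ satisfy $a,b\ge0$. Moreover $F_{-n}\cW=0$, and
$F_{1-n}\cW$ is supported on $Z$.
\end{lemma}

\begin{proof}
Let $\cG$ be a summand of $\gr^W_w\cW$ with strict support of dimension
$d$. The first nonzero Hodge piece of $\cG^\vee$ is $F_{a_0-n}$, where
$a_0$ is the smallest first index of a type of $\cG$. Since
$F_{-n-1}\cW^\vee=0$, all types have $a\ge0$, and by symmetry $b\ge0$.
Hence $a+d\le w\le n-1$, and $F_{-n}\cG=0$.

If $F_{1-n}\cG\ne0$, some type has $a+d=n-1$, and then $b=0$. By symmetry
$a_0=0$. Thus $F_{-n}\cG^\vee$ is nonzero at the generic point of the
support of $\cG$, which must lie in $Z$.
\end{proof}

So $F_{-n}\cM$ maps isomorphically to $\omega'$. Let
$\iota:\omega'\to\cM$ be the inverse map. Its image generates $\cM$, by
\S\ref{index}. The two modules announced above are
$$\cK=F_{1-n}\cW\cdot\cD\subset\cW\quad,\qquad
\cE=F_{-n}\cW^\vee\cdot\cD\subset\cW^\vee\quad.$$

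\begin{prop}\label{gainloss}
If $\dim Z\le1$ and $\Sigma$ is finite, then for every $Y$
$$\ell_Y(\Sym\cT)\ge\ell_Y(\cM)-\ell_Y(\cK)+\ell_Y(\cE)\quad.$$
\end{prop}

\begin{proof}
Using the differential of $\Spen(\cM^\vee)$, define
$$\cN=(\omega_X\otimes\cD)\big/d(\omega_X\otimes\Theta\otimes\cD)\quad.$$
(This is a variant of the modules of coinvariants of \cite{ES}; related
modules are compared with local cohomology in \cite{BS} and \cite{MO}.)
For the order filtration, $\gr\cN$ is a quotient of
$\omega_X\otimes\Sym\cT$. Since $\omega_X$ is invertible,
$\ell_Y(\Sym\cT)\ge\ell_Y(\cN)$.

Let $\cN'\subset\cN$ be the image of $\omega'\otimes\cD$. The augmentation
induces a map $\cN/\cN'\to\cW^\vee$, whose image contains $\cE$. It is
therefore enough to show that the surjection
$\mu\iota:\omega'\otimes\cD\to\cM/\cK$ factors through $\cN'$. So let
$\eta$ be a local section of $\omega_X\otimes T_M\otimes\cD$ such that
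$\rho=d\eta$ lies in $\omega'\otimes\cD$. We must show that
$\mu\iota(\rho)\in\cK$.

We claim that $\eta\in\omega'\otimes T_M\otimes\cD$. First work outside
$\Sigma$. Let $\cG$ be the module of sections of $\cW^\vee$ supported on
$Z$. There we have $\omega_X/\omega'=F_{-n}\cG$, and
$$\Spen_{1-n}(\cG)=\big[\,F_{-n}\cG\otimes T_M\otimes\cD\longrightarrow
F_{1-n}\cG\otimes\cD\,\big]\quad.$$
This differential is injective by Lemma~\ref{spencer}(1). It kills the
image of $\eta$, so that image is zero. This proves the claim outside
$\Sigma$.

Now let $x\in\Sigma$. By Lemma~\ref{spencer}(2), applied to the two-term
complex $\Spen_{1-n}(\cI)$, the map
$$d:H^1_x(\omega'\otimes T_M\otimes\cD)\longrightarrow
H^1_x(F_{1-n}\cI\otimes\cD)$$
is injective. The restriction of $\eta$ to a punctured neighborhood of $x$
defines a class in the first group. Its image is zero, because $d\eta$
extends across $x$ as $\rho$. Hence this restriction extends to a section
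of $\omega'\otimes T_M\otimes\cD$. The extension equals $\eta$, since
$\omega_X$ has no sections supported at~$x$. The claim is proved.

Both $\iota(\rho)$ and $d(\iota\eta)$ are now sections of
$F_{1-n}\cM\otimes\cD$, with the same image in $F_{1-n}\cI\otimes\cD$.
Their difference lies in $F_{1-n}\cW\otimes\cD$. As $\mu d=0$, we get
$\mu\iota(\rho)\in\cK$.
\end{proof}

\subsection{}
By Lemma~\ref{stable}, $\Theta$ preserves $\omega'$. Hence it preserves
the annihilator of $\omega_X/\omega'$ and, in characteristic~$0$, the
minimal primes of this ideal. So the fields in $\Theta$ are tangent to
every component of $Z$.

\begin{prop}\label{compare}
Suppose that $\dim Z\le1$, and that on each one-dimensional component of
$Z$ some local section of $\Theta$ is not identically zero. Then
$\ell_Y(\cK)\le\ell_Y(\cE)$ for every $Y$.
\end{prop}

\begin{proof}
Let $\cW_0$ be the module of sections of $\cW$ supported on $Z$. By
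Lemma~\ref{types}, $\cK=F_{1-n}\cW_0\cdot\cD$. Remove finitely many points
from $Z$, leaving a nonsingular curve $Z^\circ$, possibly empty, on which
$\cW_0$ is an admissible variation $L$. Let $j$ be the inclusion of
$Z^\circ$. The variation $L$ has weights $\le n-2$, with $F^0L=L$ and
$F^{n-1}L=0$.

Along $Z^\circ$ we have $F_{1-n}\cW_0=\omega_{Z^\circ}\otimes F^{n-2}L$.
This sheaf is stable under $\Theta$, by Lemma~\ref{stable}, and $\Theta$
generically spans the tangent spaces of $Z^\circ$. Therefore
$L':=F^{n-2}L$ is a {\em flat\/} subbundle of $L$.

Put $\cW_1=\im(j_!L\to\cW_0)$ and $\cP=\ker(\cW_0\to j_*L)$. Then
$\cP=\bigoplus_xi_{x*}H_x$, for finitely many points $x$ and mixed Hodge
structures $H_x$. Let
$$h_x=h^{n-1,0}(H_x)+h^{n-2,0}(H_x)\quad,\qquad
\cB=j_{!*}L'\oplus\bigoplus_x(i_{x*}\Cbb)^{h_x}\quad.$$
We will show that $\ell_Y(\cK)\le\ell_Y(\cB)\le\ell_Y(\cE)$.
\smallskip

{\em The first inequality.\/} The module $\cW_0/(\cW_1+\cP)$ embeds in the
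cokernel of $j_!L\to j_*L$. By (H4) its types have $a\ge1$, hence also
$b\ge1$. Its weights are $\le n-1$, so $a\le n-2$. As its support is
finite, its piece $F_{1-n}$ vanishes. Strictness now gives
$$\cK=\cK_1+F_{1-n}\cP\cdot\cD\quad,\qquad\text{where}\quad
\cK_1=F_{1-n}\cW_1\cdot\cD\quad.$$
The second summand is $\bigoplus i_{x*}F^{n-1}H_x$. Its length at $x$ is
$h^{n-1,0}(H_x)$.

The module $\cW_1$ has no nonzero quotient with finite support. By (H3),
neither has $\cK_1$. So $\cK_1$ is the image of $j_!L'$. Consequently
$\cK/(\cK\cap\cP)\cong j_{!*}L'$, and $\cK_1\cap\cP$ is the image of
$\ker(j_!L'\to j_*L')$.

Write $\ker(j_!L\to j_*L)=\bigoplus i_{x*}G_x$. The $G_x$ have weights
$\le n-2$. Indeed, $j_!L$ has weights $\le n-1$, and its semisimple
quotient of weight $n-1$ has no summand with finite support. By (H4),
$\ker(j_!L'\to j_*L')$ corresponds to a subspace of $F^{n-2}G_x$, since
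$L'$ is the flat subbundle $F^{n-2}L$. The morphism of mixed Hodge
structures $G_x\to H_x$ takes this subspace into $F^{n-2}W_{n-2}H_x$,
which has dimension $h^{n-2,0}(H_x)$. Thus $\cK\cap\cP$ has length at most
$h_x$ at $x$, and $\ell_Y(\cK)\le\ell_Y(\cB)$.
\smallskip

{\em The second inequality.\/} For the filtration induced by $W$, the
module $\gr^W\cE$ contains $F_{-n}(\gr^W\cW^\vee)\cdot\cD$. By
semisimplicity, $\gr^W\cW$ has the direct summand
$$\cG\oplus\gr^W\cP\quad,\qquad\cG=j_{!*}\gr^W_{n-2}L\quad.$$
The module $\cG$ has weight $n-1$, so $\cG^\vee\cong\cG(-1)$ and
$F_{-n}\cG^\vee\cong F_{1-n}\cG$. The flat bundle $L'$ maps isomorphically
to $F^{n-2}\gr^W_{n-2}L$. Hence the submodule generated by
$F_{-n}\cG^\vee$ has $j_{!*}L'$ as a subquotient.

The submodule generated by $F_{-n}(\gr^W\cP)^\vee$ has length
$\sum_bh^{0,b}(H_x)$ at $x$. By Hodge symmetry this is at least $h_x$.
Thus $\ell_Y(\cB)\le\ell_Y(\cE)$.
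\end{proof}

\begin{proof}[Proof of Theorem~\ref{exist}]
We check the inequalities of Lemma~\ref{criterion}. Suppose that all of
$\Theta$ vanishes on a one-dimensional component $Z'$ of $Z$. Then
$\Proj\Sym\cT$ contains the $m$-dimensional variety $\Pbb(T^*M)|_{Z'}$. So
$\ell_Y(\Sym\cT)=\infty$ for all $Y\subset Z'$. For the remaining $Y$ we
may delete all such components from $M$. Propositions~\ref{gainloss} and
\ref{compare} then give $\ell_Y(\Sym\cT)\ge\ell_Y(\cM)$.
\end{proof}

\section{Characteristic classes, and a counterexample}

\subsection{}
Let $p:\Pbb(T^*M)|_X\to X$ be the projection, and let $h=c_1(\cO(1))$. For
a graded $\Sym\cT$-module $\cQ$ whose cycle is defined, put
$$s(\cQ)=p_*\big((1+h)^{-1}\cap[\cQ]\big)\in A_*X\quad.$$
When $X$ is a hypersurface and $\cQ$ is Aluffi's algebra, this is the
class $s_{\mathrm{SM}}(X,M)$ of \cite{A1}.

\begin{theorem}\label{classes}
The following equalities hold in $A_*X$.
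\begin{itemize}
\item For every closed subscheme $X\subsetneq M$,
$$\csm(X)=c(TM)\cap\sum_k(-1)^{m-1-k}s(\cQ^k_X)\quad.$$
\item For a reduced local complete intersection of codimension $c$,
$$\csm(X)=(-1)^{c-1}c(TM)\cap s(\cQ_X)\quad.$$
Here $\cQ_X$ may be replaced by $\cA_X$ if the singularities are rational,
and by any characteristic algebra if one exists.
\end{itemize}
\end{theorem}

\begin{proof}
MacPherson's class is recovered from the characteristic cycle by
\begin{equation}\label{shadow}
\csm(X)=(-1)^{m-1}c(TM)\cap p_*\big((1+h)^{-1}\cap\Ch(X)\big)
\end{equation}
(\cite[\S1]{PP}, or \cite[Lemmas~4.2 and~4.3]{A1}). Apply
Theorems~\ref{general} and~\ref{lci}.
\end{proof}

\subsection{}
In general the module $\cQ_X$ cannot be replaced by an algebra.

\begin{theorem}\label{counter}
In $M=\Pbb^5$, with coordinates $(a_0:a_1:a_2:x:y:z)$, let $X$ be defined
by
$$f_1=a_0x+a_1y\quad,\qquad f_2=a_1x+a_2y\quad.$$
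Then $X$ is a reduced Du Bois complete intersection of dimension $3$, with
non-rational locus of dimension $2$, and it has no characteristic algebra.
In fact, no graded quotient $\cA$ of $\Sym\cT$ satisfies
$\csm(X)=\pm c(TM)\cap s(\cA)$.
\end{theorem}

\begin{proof}
The scheme $X$ is a cone with vertex $o=(0:\dots:0:1)$. Its components are
the linear space $Y_1=\{x=y=0\}$ and the cone $Y_2$ over the nonsingular
cubic scroll
$$\operatorname{rank}\begin{pmatrix}a_0&a_1&-y\\a_1&a_2&x\end{pmatrix}
\le1\quad.$$
They have dimension $3$, and degrees $1$ and $3$. So $X$ is a complete
intersection, generically reduced and hence reduced. The scheme
$Y_3=Y_1\cap Y_2$ is the cone over the conic $a_0a_2=a_1^2$. Along
$Y_3\smallsetminus o$ the singularities of $X$ are double normal
crossings. Each $Y_i$ has rational singularities, so $X$ is Du Bois by the
Mayer-Vietoris triangle for the Du Bois complex. Its non-rational locus is
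$Y_3$.

At the vertex of the cone over a nonsingular projective variety $V$, the
Euler obstruction equals $\chi(V\smallsetminus H)$, for a general
hyperplane $H$ \cite{BLS}. This gives $\Eu_{Y_2}(o)=4-2=2$ and
$\Eu_{Y_3}(o)=2-2=0$. Hence
$\one_X=\Eu_{Y_1}+\Eu_{Y_2}-\Eu_{Y_3}-2\cdot\one_o$, and
\begin{equation}\label{cycle}
-\Ch(X)=[\Lambda_{Y_1}]+[\Lambda_{Y_2}]+[\Lambda_{Y_3}]+2[\Lambda_o]\quad.
\end{equation}

Next we compute the cycle of $\Sym\cT$. At a point of
$Y_3\smallsetminus o$ there are analytic coordinates $u_1,\dots,u_5$ in
which $X$ is $u_1u_2=u_3=0$. With dual coordinates $\xi_i$, the ideal
$(I,\Theta)$ is
$$(u_1u_2,\ u_3,\ u_1\xi_1,\ u_2\xi_2,\ \xi_4,\ \xi_5)\quad.$$
So away from $o$ the components of $\Proj\Sym\cT$ are the three
$\Lambda_{Y_i}$, each with multiplicity one.

Near $o$ set $z=1$, and let $\lambda=a_0+a_2+x$. Consider the following
linear vector fields.
$$\begin{array}{l|ccc}
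\theta&\theta f_1&\theta f_2&\theta\lambda\\ \hline
x\partial_x+y\partial_y&f_1&f_2&x\\
a_0\partial_{a_0}+a_1\partial_{a_1}+a_2\partial_{a_2}&f_1&f_2&a_0+a_2\\
a_1\partial_{a_1}+2a_2\partial_{a_2}-y\partial_y&0&f_2&2a_2\\
a_0\partial_{a_1}+2a_1\partial_{a_2}-y\partial_x&0&f_1&2a_1-y\\
2a_1\partial_{a_0}+a_2\partial_{a_1}-x\partial_y&f_2&0&2a_1
\end{array}$$
They belong to $\Theta$. Their symbols are linear forms in
$a_0,a_1,a_2,x,y$, with coefficients depending on the covector. The last
column shows that these five forms are independent at the covector
$d\lambda$. Hence they generate the maximal ideal at the generic point of
$\Lambda_o$, and $\ell_o(\Sym\cT)\le1$.

By \eqref{cycle}, for every graded quotient $\cA$ and either sign the
cycle $\gamma=-\Ch(X)\pm[\cA]$ is effective and nonzero. In particular
$\cA$ is not a characteristic algebra. If
$\csm(X)=\pm c(TM)\cap s(\cA)$, then \eqref{shadow} gives
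$p_*(h^i\cap\gamma)=0$ for all $i$. By the projective bundle theorem,
$\gamma$ is then rationally equivalent to zero. This is impossible for a
nonzero effective cycle on a projective scheme.
\end{proof}

\begin{example}
The complete intersection hypothesis in Theorems~\ref{lci}(2) and
\ref{exist} cannot be weakened to `Gorenstein'. Let $X\subset\Abb^9$ be
the cone over $\Pbb^2\times\Pbb^2$, an isolated rational Gorenstein
singularity of dimension $5$. Here $\Eu_X(o)=9-6=3$, so
$-\Ch(X)=[\Lambda_X]+2[\Lambda_o]$. The group $GL_3\times GL_3$ preserves
$X$ and has an open orbit in the dual space. As in the proof above, this
gives $\ell_o(\Sym\cT)\le1$.
\end{example}

\subsection{}
These results do not classify the local complete intersections that have a
characteristic algebra. Theorem~\ref{counter} shows that the bound
$\dim Z\le1$ cannot be raised, even when $\Sigma$ is empty. We do not know
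whether the finiteness of $\Sigma$ is needed; the first open case is a
surface of codimension two with a cuspidal edge. Nor do we know whether
there is a normal complete intersection without a characteristic algebra.
Finally, the algebras of Theorem~\ref{exist} depend on choices, and it
would be interesting to find a canonical one, as Theorem~\ref{lci} does
for rational singularities.

\end{document}
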